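\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label={{\rm({\roman*})}},leftmargin=9mm,itemsep=3pt,topsep=3pt}
\usepackage[margin=2.75cm]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The number of two-distance and four-distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einhorn and Schoenberg showed in 1966 that, up to similarity, $\R^d$ contains
finitely many two-distance sets with at least $d+2$ points. We show that their
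number is $2^{\Theta(d^2\log d)}$, where the standard tools give only
$2^{O(d^3)}$. For four-distance sets above a size threshold of order $d^3$, the
number is $2^{\Theta(d^4\log d)}$. Both estimates also hold for maximal sets.
The upper bounds come from describing a set by a small subset and two lists of
moments.

We deduce bounds on the numbers of systems of equiangular lines, of strongly
regular graphs with a given eigenvalue multiplicity, and of binary codes with
few distances.
\end{abstract}

\maketitle

\section{Introduction}

A finite set $X\subseteq\R^d$ is an \emph{$s$-distance set} if exactly $s$
different distances occur between distinct points of $X$. It is \emph{maximal}
if no other $s$-distance set in $\R^d$ contains it. Let $T(d)$ be the number of
similarity classes of two-distance sets in $\R^d$ with at least $d+2$ points.
How fast does $T(d)$ grow? We prove that $\log T(d)$ has order $d^2\log d$, see
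Theorem~\ref{thm:two}. The main step is to pin down a two-distance set, up to
few alternatives, by $O(d\log d)$ of its points and $O(d^2)$ integers of
polynomial size.

\subsection{Motivation}

Einhorn and Schoenberg~\cite{ES66} proved that $T(d)$ is finite, and classified
the two-distance sets in dimensions $2$ and $3$. The restriction on the number
of points is needed, since simplices with two edge lengths come in continuous
families. The classification has been continued by computer.
Lison\v{e}k~\cite{Lis97} determined the largest two-distance sets up to
dimension $7$, and Sz\"oll\H{o}si~\cite{Szo18} treated all two-distance sets in
dimension $4$. For systems of equiangular lines, which give special
two-distance sets, see the enumeration of Sz\"oll\H{o}si and
\"Osterg{\aa}rd~\cite{SO18}.

In large dimension, the literature concerns the size of a single set and the
values of its distances. Bannai, Bannai and Stanton~\cite{BBS83} and
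Blokhuis~\cite{Blo84} showed that an $s$-distance set in $\R^d$ has at most
$\binom{d+s}{s}$ points. Larman, Rogers and Seidel~\cite{LRS77} showed that in
a two-distance set with more than $2d+3$ points, the squared distances are in
ratio $(k-1):k$ for an integer $k$. Nozaki~\cite{Noz11} extended this
integrality theorem to every $s$. He deduced that there are finitely many
$s$-distance sets in $\R^d$, up to similarity, above a size threshold of order
$d^{s-1}$.

These finiteness theorems leave the rate of growth undetermined. We know of no
published estimate for it, and we have not seen the question posed explicitly.
The known tools give the following. A point is determined by its distances to
an affine basis, so it can be named with $O(d)$ bits. A two-distance set has
$O(d^2)$ points, and this leads to $T(d)\le 2^{O(d^3)}$. On the other hand, the
incidence vectors of a Steiner triple system form a two-distance set. By the
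upper bound of Linial and Luria~\cite{LL13} and the lower bound of
Keevash~\cite{Kee18}, the number of Steiner triple systems on a given set of
$v\equiv1,3\pmod 6$ points is
\begin{equation}\label{eq:sts}
\bigl((1+o(1))\,v/\mathrm{e}^2\bigr)^{v^2/6}.
\end{equation}
Thus the exponent of $T(d)$ lies between $d^2\log d$ and $d^3$. Upper bounds
for Steiner systems use the fact that a block can be named with $O(\log d)$
bits. No such names are known for the points of a general two-distance set.

\subsection{Contribution and outline}

Section~\ref{sec:prelim} recalls the size bound and the integrality theorem,
with proofs. Section~\ref{sec:lower} obtains lower bounds from partial Steiner
systems, and Section~\ref{sec:coarse} records the coarse upper bound described
above. In Section~\ref{sec:two} we close the gap between the two exponents.

\begin{thm}\label{thm:two}
There is a constant $C$ such that, as $d\to\infty$,
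\[
d^{(1/6-o(1))d^2}\le T(d)\le d^{Cd^2}.
\]
The same bounds hold if only maximal two-distance sets are counted.
\end{thm}

The proof compares two sets $X$ and $X'$ with the same distances. If they share
a suitable small subset, then the distances between $X$ and $X'$ satisfy
integrality conditions. These conditions make a certain $X\times X'$ matrix
nonnegative. If the sets also share their low-degree moments, the matrix is
doubly stochastic. Finally, we number the points of each set and weight every
point by its number. If the weighted moments agree too, the matrix is the
identity.

Two ingredients are taken from the work of Fiorini, Macchia and
Pashkovich~\cite{FMP21} on $0/1$-matrices of given rank. One is the generation
of a lattice by few vectors through repeated halving of its index. The other is
the use of the inequality $t(t-1)\ge0$ on the integers to encode a
configuration by a sum of lifted points. The idea that a few sums can determine
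an extremal configuration goes back to Chow~\cite{Cho61}. Unweighted sums are
not enough here, as all Steiner triple systems on the same ground set have the
same first and second moments.

In Section~\ref{sec:four} we show that the required nonnegativity also holds
for any four distances.

\begin{thm}\label{thm:four}
The number of similarity classes of four-distance sets in $\R^d$ with more than
$2\binom{d+4}{3}$ points is $2^{\Theta(d^4\log d)}$. The same holds if only
maximal sets are counted.
\end{thm}

Section~\ref{sec:app} gives applications to equiangular lines, strongly regular
graphs and codes. We do not determine the constant in Theorem~\ref{thm:two},
and the method does not cover three distances. Section~\ref{sec:disc} discusses
these points.

\section{Definitions and preliminary facts}
\label{sec:prelim}

The integer $s\ge2$ is fixed, $d$ tends to infinity, and implied constants may
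depend on $s$. Logarithms are to base $2$. We write
$\delta(x,y)\coloneqq\|x-y\|^2$.

We rescale each $s$-distance set so that its squared distances are
$0<\alpha_1<\dots<\alpha_s=1$, and we call $\alpha=(\alpha_1,\dots,\alpha_s)$
its \emph{distance vector}. With $\alpha$ we associate the polynomials
\[
f(t)\coloneqq\prod_{j=1}^s\Bigl(1-\frac{t}{\alpha_j}\Bigr)
\qquad\text{and}\qquad
e_i(t)\coloneqq\prod_{j\ne i}\frac{t-\alpha_j}{\alpha_i-\alpha_j}
\quad(1\le i\le s).
\]
For points $x,y$ of a set with distance vector $\alpha$,
\begin{equation}\label{eq:annihilator}
f(\delta(x,y))=\begin{cases}1&\text{if }x=y,\\0&\text{otherwise.}\end{cases}
\end{equation}
Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
\sum_{i=1}^s\alpha_i^{\ell}\,e_i(t)=t^{\ell}\qquad(0\le\ell\le s-1).
\end{equation}

Let $\cP_1$ be the space of functions on $\R^d$ spanned by the affine functions
and $x\mapsto\|x\|^2$. Let $\cP_j$ be the span of all products of $j$ members
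of $\cP_1$. Since $\dim\cP_1=d+2$, we have
\[
\dim\cP_j\le r_j\coloneqq\binom{d+1+j}{j}=O(d^j).
\]
If $g$ is a polynomial of degree at most $j$ and $y\in\R^d$, then
$x\mapsto g(\delta(x,y))$ belongs to $\cP_j$.

The following weak form of the size bound is enough for us. Its proof is the
usual polynomial argument, see~\cite{LRS77}.

\begin{lem}\label{lem:size}
A subset of $\R^d$ with at most $j$ nonzero distances has at most $r_j$ points.
\end{lem}

\begin{proof}
Call the set $Y$. Choose a polynomial $g$ of degree at most $j$ with $g(0)=1$
that vanishes at the nonzero squared distances of $Y$. The functions
$g(\delta(\cdot,y))$, $y\in Y$, lie in $\cP_j$. Evaluating them on $Y$ shows
that they are linearly independent.
\end{proof}

Call an $s$-distance set in $\R^d$ \emph{large} if it has more than $2r_{s-1}$
points. Let $N_s(d)$ be the number of similarity classes of large $s$-distance
sets in $\R^d$. The next lemma is a version of the theorems of Larman, Rogers
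and Seidel~\cite{LRS77} and Nozaki~\cite{Noz11}.

\begin{lem}\label{lem:ratios}
If $\alpha$ is the distance vector of a large $s$-distance set, then each
$k_i\coloneqq e_i(0)$ is an integer with $1\le|k_i|\le r_s$. There are at most
$(s-1)!\,(2r_s)^s$ such distance vectors.
\end{lem}

\begin{proof}
Let $X$ be such a set, and let $A_i$ be the adjacency matrix of the graph on
$X$ that joins points at squared distance $\alpha_i$. Then
\begin{equation}\label{eq:Ei}
E_i\coloneqq\bigl(e_i(\delta(x,y))\bigr)_{x,y\in X}=A_i+k_iI .
\end{equation}
The columns of $E_i$ are restrictions of members of $\cP_{s-1}$, so
$\rk E_i\le r_{s-1}<|X|/2$. Hence $-k_i$ is an eigenvalue of $A_i$ of
multiplicity greater than $|X|/2$. It is an algebraic integer, and each of its
conjugates is an eigenvalue of the same multiplicity. So it has no other
conjugate, which means that $k_i\in\Z$. We have $k_i\ne0$ because all
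$\alpha_j$ are nonzero, and $|k_i|\le|X|\le r_s$ because $A_i$ is a
$0/1$-matrix.

This leaves at most $(2r_s)^s$ choices for $(k_1,\dots,k_s)$. Fix one. Putting
$t=0$ in~\eqref{eq:lagrange} gives
\[
\sum_{i=1}^{s-1}k_i\alpha_i^{\ell}+k_s=0\qquad(1\le\ell\le s-1).
\]
These are $s-1$ equations of degrees $1,\dots,s-1$ in
$\alpha_1,\dots,\alpha_{s-1}$. At a distance vector, the Jacobian matrix
$(\ell k_i\alpha_i^{\ell-1})_{\ell,i}$ is a Vandermonde matrix with rescaled
rows and columns, so it is nonsingular. By B\'ezout's theorem, there are at
most $(s-1)!$ nonsingular solutions.
\end{proof}

For $s=2$, the sets that are not large are handled by the eigenvalue argument
of Einhorn and Schoenberg~\cite{ES66}.

\begin{lem}\label{lem:small}
We have $N_2(d)\le T(d)\le N_2(d)+2^{O(d^2)}$.
\end{lem}

\begin{proof}
Since $2r_1=2d+4$, we have to count the two-distance sets $X$ with
$d+2\le|X|\le2d+4$. With $J$ denoting the all-ones matrix, the matrix of
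squared distances of $X$ is $D=J-I-(1-\alpha_1)A_1$. It determines $X$ up to
congruence, and there are $2^{O(d^2)}$ choices for $A_1$.

As $|X|\ge d+2$, there is a nonzero $\lambda\in\R^X$ with $\sum_y\lambda_y=0$
and $\sum_y\lambda_yy=0$. Every entry of $D\lambda$ equals
$\sum_y\lambda_y\|y\|^2$. Let $\Pi$ be the orthogonal projection onto the
vectors with coordinate sum zero. Then
\[
0=\Pi D\lambda=-\lambda-(1-\alpha_1)\,\Pi A_1\Pi\lambda .
\]
So $-1/(1-\alpha_1)$ is an eigenvalue of $\Pi A_1\Pi$, and each choice of $A_1$
allows at most $|X|$ values of $\alpha_1$.
\end{proof}

The last lemma of this section converts counts of subsets into counts of
similarity classes.

\begin{lem}\label{lem:copies}
Let $U\subseteq\R^d$ be finite and nonempty. Each similarity class contains at
most $|U|^{d+1}$ subsets of $U$.
\end{lem}

\begin{proof}
Fix a member $X$ of the class, and an affine basis of $\aff X$ contained in
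$X$. Similarities are affine maps, so the image of $X$ is determined by the
images of these at most $d+1$ points.
\end{proof}

\section{Lower bound on the number of few-distance sets}
\label{sec:lower}

In this section we identify subsets of $\{1,\dots,d\}$ with their incidence
vectors. Call a distance vector \emph{arithmetic} if its entries form an
arithmetic progression.

\begin{thm}\label{thm:lower}
There are $2^{\Omega(d^s\log d)}$ similarity classes of large $s$-distance sets
in $\R^d$ with an arithmetic distance vector. Moreover,
$N_2(d)\ge d^{(1/6-o(1))d^2}$.
\end{thm}

\begin{proof}
Let $U$ consist of the $(s+1)$-element subsets of $\{1,\dots,d\}$. We count
families in $U$ in which any two members share at most $s-1$ elements. All
nonzero squared distances in such a family belong to $\{4,6,\dots,2s+2\}$.

Each member of $U$ shares at least $s$ elements with at most $(s+1)d$ members,
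itself included. Put
\[
n\coloneqq\Bigl\lfloor\frac{|U|}{2(s+1)d}\Bigr\rfloor=\Theta(d^s),
\]
and choose $n$ sets one at a time. At every step, at least $|U|/2$ choices are
available. The number of resulting families is therefore at least
\[
\frac{(|U|/2)^n}{n!}\ge\Bigl(\frac{|U|}{2n}\Bigr)^n\ge d^{\,n}.
\]
For large $d$ we have $n>2r_{s-1}$. By Lemma~\ref{lem:size}, each family then
has exactly $s$ distances, so it is a large $s$-distance set with an arithmetic
distance vector. By Lemma~\ref{lem:copies}, passing to similarity classes loses
a factor of at most $d^{O(d)}$.

For the second statement, take the largest $v\le d$ with $v\equiv1,3\pmod6$,
and apply the same reasoning to the Steiner triple systems on $\{1,\dots,v\}$.
Their number is given by~\eqref{eq:sts}.
\end{proof}

Requiring maximality costs little.

\begin{lem}\label{lem:maximal}
There are at least $2^{-r_s}N_s(d)$ similarity classes of large maximal
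$s$-distance sets in $\R^d$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:size}, every large $s$-distance set lies in a maximal one,
which is again large. A maximal set has at most $2^{r_s}$ subsets.
\end{proof}

\section{Coarse upper bound for any number of distances}
\label{sec:coarse}

We first place the sets to be counted inside a small number of finite ground
sets. The sharp bounds will use the same setup.

Let $X$ be a large $s$-distance set with distance vector $\alpha$. Choose
points $p_0,\dots,p_m\in X$ that form an affine basis of $\aff X$, where
$m\le d$. The \emph{type} of this choice consists of $\alpha$, $m$ and the
matrix $(\delta(p_i,p_j))_{i,j}$. By Lemma~\ref{lem:ratios}, the number of
types is at most
\begin{equation}\label{eq:types}
(s-1)!\,(2r_s)^s\cdot(d+1)\cdot s^{\binom{d+1}{2}}=2^{O(d^2)}.
\end{equation}

For each type $\tau$, fix points $p_0,\dots,p_m\in\R^d$ that realize it, and
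let $H$ be their affine hull. Let $\cX_\tau$ be the family of large
$s$-distance sets $X$ with distance vector $\alpha$ such that
$\{p_0,\dots,p_m\}\subseteq X\subseteq H$. An isometry between two subsets of
$\R^d$ extends to $\R^d$. Hence every large $s$-distance set is similar to a
member of some $\cX_\tau$.

\begin{lem}\label{lem:ground}
On $H$, every member of $\cP_1$ is a linear combination of the functions
$1,\delta(\cdot,p_0),\dots,\delta(\cdot,p_m)$. The set
\[
W_\tau\coloneqq\bigl\{y\in H:\delta(y,p_j)\in\{0,\alpha_1,\dots,\alpha_s\}
\text{ for }0\le j\le m\bigr\}
\]
has at most $(s+1)^{d+1}$ points and contains every member of $\cX_\tau$.
\end{lem}

\begin{proof}
The function $\delta(\cdot,p_j)-\delta(\cdot,p_0)$ is affine with gradient
$2(p_0-p_j)$. So these differences and the constant $1$ span the affine
functions on $H$. Also, $\delta(x,p_0)$ differs from $\|x\|^2$ by an affine
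function. This proves the first statement. It follows that a point of $H$ is
determined by its distances to $p_0,\dots,p_m$, which bounds $|W_\tau|$. The
containment holds by the definition of $\cX_\tau$.
\end{proof}

\begin{thm}\label{thm:coarse}
For every $s\ge2$ we have $N_s(d)\le2^{O(d^{s+1})}$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:size} and~\ref{lem:ground},
$|\cX_\tau|\le(|W_\tau|+1)^{r_s}=2^{O(d^{s+1})}$. Now sum over the types,
using~\eqref{eq:types}.
\end{proof}

\section{Sharp upper bound for two-distance sets}
\label{sec:two}

Call a distance vector $\alpha$ \emph{good} if $f(t)\ge0$ for every real $t$
such that $e_1(t),\dots,e_s(t)$ are all integers. We prove the following bound
for every $s$. Theorem~\ref{thm:two} is deduced from it at the end of the
section.

\begin{thm}\label{thm:good}
There are at most $2^{O(d^s\log d)}$ similarity classes of large $s$-distance
sets in $\R^d$ with a good distance vector.
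\end{thm}

Fix a type $\tau$, with distance vector $\alpha$ and points $p_0,\dots,p_m$. We
attach two pieces of data to each member of $\cX_\tau$, a core and a signature.

\subsection{Cores}

A subset $S$ of $X\in\cX_\tau$ is a \emph{core} of $X$ if it has the following
two properties.
\begin{enumerate}
\item Every member of $\cP_{s-1}$ that vanishes on $S$ vanishes on $X$.
\item For each $i$, every row of the matrix $E_i$ in~\eqref{eq:Ei} is an
integer combination of the rows indexed by $S$.
\end{enumerate}
The index-halving argument in the next proof is that of~\cite[Section~6]{FMP21}.

\begin{lem}\label{lem:core}
Every $X\in\cX_\tau$ has a core with $O(d^{s-1}\log d)$ points.
\end{lem}

\begin{proof}
Both properties are preserved when $S$ is enlarged within $X$. So we may find
separate sets for (i) and for each instance of (ii), and take their union.

Evaluation at a point of $X$ is a linear functional on $\cP_{s-1}$. At most
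$r_{s-1}$ of these functionals span all of them, and the corresponding points
satisfy (i).

For (ii), fix $i$ and let $\rho\coloneqq\rk E_i\le r_{s-1}$. By
Lemma~\ref{lem:ratios}, the entries of $E_i$ are integers of absolute value at
most $r_s$. Choose a nonsingular $\rho\times\rho$ submatrix. Restriction to its
columns is injective on the row space of $E_i$, so we may regard all rows as
vectors in $\Z^\rho$. The $\rho$ chosen rows generate a sublattice of
$\Z^\rho$. Its index is the absolute value of the determinant of the submatrix,
which is at most $(\rho r_s)^\rho$.

While some row lies outside the current lattice, add it to the generators. Each
addition replaces the index by a proper divisor. The process therefore stops
after at most $\rho\log(\rho r_s)=O(d^{s-1}\log d)$ additions.
\end{proof}

\begin{lem}\label{lem:integral}
Suppose that $S$ is a core of both $X\in\cX_\tau$ and $X'\in\cX_\tau$. Then
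$e_i(\delta(x,x'))\in\Z$ for all $x\in X$, $x'\in X'$ and $1\le i\le s$.
\end{lem}

\begin{proof}
By property (ii) for $X$, there are integers $c_z$, $z\in S$, such that the
function
\[
h(y)\coloneqq e_i(\delta(x,y))-\sum_{z\in S}c_z\,e_i(\delta(z,y))
\]
vanishes on $X$, and in particular on $S$. Since $h\in\cP_{s-1}$, property (i)
for $X'$ gives $h(x')=0$. Each $z\in S$ lies in $X'$, so
$e_i(\delta(z,x'))\in\{0,1,k_i\}\subseteq\Z$. Hence $e_i(\delta(x,x'))$ is an
integer.
\end{proof}

\subsection{Signatures}

Fix a linear order on $W_\tau$, and list the points of each $X\in\cX_\tau$ in
increasing order as $x_1,\dots,x_n$. A \emph{cell} is a set of the form
\[
\bigl\{y\in W_\tau:\delta(y,p_{j_1})=a_1,\ \dots,\ \delta(y,p_{j_s})=a_s\bigr\},
\]
where $j_1,\dots,j_s\in\{0,\dots,m\}$ need not be distinct and
$a_1,\dots,a_s\in\{0,\alpha_1,\dots,\alpha_s\}$. The \emph{signature} of $X$
records, for every cell $Q$, the two integers
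\[
\sum_{i\,:\,x_i\in Q}1\qquad\text{and}\qquad\sum_{i\,:\,x_i\in Q}i .
\]
There are at most $((s+1)(d+1))^s$ cells, and the recorded integers lie between
$0$ and $r_s^2$. So there are $2^{O(d^s\log d)}$ possible signatures.

\begin{lem}\label{lem:moments}
If $X,X'\in\cX_\tau$ have the same signature, then they have the same number
$n$ of points, and every $h\in\cP_s$ satisfies
\[
\sum_{j=1}^n h(x_j)=\sum_{j=1}^n h(x'_j)
\qquad\text{and}\qquad
\sum_{j=1}^n j\,h(x_j)=\sum_{j=1}^n j\,h(x'_j).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ground}, the restriction of $h$ to $W_\tau$ is a linear
combination of products of at most $s$ of the functions $\delta(\cdot,p_j)$.
Each such product depends on at most $s$ of these distances, so it is a linear
combination of indicator functions of cells. Thus the signature determines both
sums. The case $h=1$ gives $|X|=|X'|$.
\end{proof}

We can now compare two sets that have the same data.

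\begin{lem}\label{lem:identity}
Let $\alpha$ be good. If $X,X'\in\cX_\tau$ have a common core and the same
signature, then
\[
P\coloneqq\bigl(f(\delta(x_i,x'_j))\bigr)_{1\le i,j\le n}
\]
is the identity matrix.
\end{lem}

\begin{proof}
Since $\alpha$ is good, Lemma~\ref{lem:integral} shows that all entries of $P$
are nonnegative. Apply Lemma~\ref{lem:moments} to $h=f(\delta(x_i,\cdot))$ and
use~\eqref{eq:annihilator}. This gives
\[
\sum_jP_{ij}=1\qquad\text{and}\qquad\sum_j j\,P_{ij}=i .
\]
Taking $h=f(\delta(\cdot,x'_j))$ instead gives $\sum_iP_{ij}=1$. Therefore
\[
\sum_{i,j}(i-j)^2P_{ij}=\sum_i i^2-2\sum_i i^2+\sum_j j^2=0 .
\]
Every term on the left is nonnegative, so $P_{ij}=0$ for $i\ne j$. The row sums
then give $P_{ii}=1$.
\end{proof}

\subsection{The count}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
By~\eqref{eq:types}, it is enough to show that $|\cX_\tau|\le2^{O(d^s\log d)}$
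for each type $\tau$ with a good distance vector.

For every $X\in\cX_\tau$, choose a core as in Lemma~\ref{lem:core}. Group the
members of $\cX_\tau$ by their chosen core and their signature. A chosen core
consists of $O(d^{s-1}\log d)$ points of $W_\tau$, and $|W_\tau|=2^{O(d)}$. So
there are $2^{O(d^s\log d)}$ possible cores, and $2^{O(d^s\log d)}$ groups.

Let $\cC$ be a group. Its members have a common size $n\le r_s$. For
$1\le i\le n$, let $Y_i$ be the set of $i$-th points of members of $\cC$. By
Lemma~\ref{lem:identity}, any two points $y,y'\in Y_i$ satisfy
$f(\delta(y,y'))=1$. The polynomial $f-1$ has degree $s$ and vanishes at $0$,
so it has at most $s-1$ positive roots. Thus $Y_i$ has at most $s-1$ nonzero
distances, and $|Y_i|\le r_{s-1}$ by Lemma~\ref{lem:size}. It follows that
\[
|\cC|\le\prod_{i=1}^n|Y_i|\le r_{s-1}^{\,r_s}=2^{O(d^s\log d)}.
\]
Multiplying by the number of groups completes the proof.
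\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $s=2$ we have
\[
f(t)=\frac{(\alpha_2-\alpha_1)^2}{\alpha_1\alpha_2}\;e_1(t)\bigl(e_1(t)-1\bigr),
\]
which is nonnegative whenever $e_1(t)$ is an integer. So every distance vector
is good, and the upper bound follows from Theorem~\ref{thm:good} and
Lemma~\ref{lem:small}. The lower bounds follow from Theorem~\ref{thm:lower} and
Lemma~\ref{lem:maximal}, because $2^{r_2}=d^{o(d^2)}$.
\end{proof}

\section{Sharp upper bound for four-distance sets}
\label{sec:four}

For $s>2$, the polynomial $f$ is negative on several intervals. In the
following two cases, integrality excludes all of them.

\begin{lem}\label{lem:sign}
A distance vector is good if $s=4$. It is also good if $s$ is even and the
vector is arithmetic.
\end{lem}

\begin{proof}
Suppose that $e_1(t),\dots,e_s(t)$ are integers.

Let $s=4$. The roots of $f$ are simple and $f(0)>0$, so $f$ is negative exactly
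on $(\alpha_1,\alpha_2)\cup(\alpha_3,\alpha_4)$. Write
\[
e_1(t)=\prod_{j=2}^4\frac{\alpha_j-t}{\alpha_j-\alpha_1}
\qquad\text{and}\qquad
e_4(t)=\prod_{j=1}^3\frac{t-\alpha_j}{\alpha_4-\alpha_j}.
\]
On the first interval, each factor of $e_1(t)$ lies strictly between $0$ and
$1$, so $e_1(t)$ is not an integer. On the second interval, the same holds for
$e_4(t)$. Hence $f(t)\ge0$.

Now let $s$ be even and $\alpha_i=\alpha_1+(i-1)\gamma$. The cases $\ell=0$ and
$\ell=1$ of~\eqref{eq:lagrange} give
\[
t=\alpha_1+\gamma\sum_{i=1}^s(i-1)\,e_i(t)\in\alpha_1+\gamma\Z .
\]
So either $t$ is a root of $f$, or $t\notin[\alpha_1,\alpha_s]$. In the latter
case $f(t)>0$, because $s$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Since $r_3=\binom{d+4}{3}$, the number in question is $N_4(d)$. The upper bound
follows from Theorem~\ref{thm:good} and Lemma~\ref{lem:sign}. The lower bounds
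follow from Theorem~\ref{thm:lower} and Lemma~\ref{lem:maximal}.
\end{proof}

The second case of Lemma~\ref{lem:sign}, together with
Theorems~\ref{thm:lower} and~\ref{thm:good}, gives the following.

\begin{cor}
For every even $s$, there are $2^{\Theta(d^s\log d)}$ similarity classes of
large $s$-distance sets in $\R^d$ whose squared distances form an arithmetic
progression.
\end{cor}

\section{Bounds for lines, graphs and codes}
\label{sec:app}

A set of lines through the origin is \emph{equiangular} if all pairs of lines
make the same angle.

\begin{cor}\label{cor:lines}
Up to orthogonal transformations, the number of equiangular sets of more than
$d$ lines in $\R^d$ lies between $2^{(1/2-o(1))d^2}$ and $2^{O(d^2\log d)}$.
The same holds for the inclusion-maximal ones among them.
\end{cor}

\begin{proof}
Choose a unit vector on each line. The Gram matrix is $I+\theta B$, where
$0<\theta<1$ and $B$ is symmetric with zero diagonal and entries $\pm1$
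elsewhere. If there are $d+1$ lines, then $-1/\theta$ is an eigenvalue of $B$,
which leaves $2^{O(d^2)}$ possibilities. If there are more, the vectors form a
two-distance set with $\alpha_1=(1-\theta)/(1+\theta)$. Its similarity class
determines the Gram matrix up to reordering, so Theorem~\ref{thm:two} gives the
upper bound.

Conversely, let $B$ be any such matrix of order $d+1$. Its least eigenvalue
$\lambda$ is at most $-1$, and $I-B/\lambda$ is the Gram matrix of $d+1$ unit
vectors in $\R^d$. These span distinct equiangular lines unless $\lambda=-1$.
In that case $I+B$ has rank one, which happens for only $2^d$ of the
$2^{\binom{d+1}{2}}$ matrices. Every other $B$ is obtained by choosing $d+1$
unit vectors on the lines of a maximal equiangular set. By
Lemma~\ref{lem:size}, one maximal set accounts for at most
$(2r_2)^{d+1}=2^{o(d^2)}$ matrices. The lower bound follows.
\end{proof}

A strongly regular graph is \emph{primitive} if both it and its complement are
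connected.

\begin{cor}
Up to isomorphism, at most $2^{O(d^2\log d)}$ primitive strongly regular graphs
have an eigenvalue, other than the degree, of multiplicity $d$. For
$d\equiv0,2\pmod6$, the number of such graphs is $2^{\Theta(d^2\log d)}$.
\end{cor}

\begin{proof}
Such a graph has three distinct eigenvalues, so it has at least $d+2$ vertices.
We use the standard Euclidean representation~\cite{DGS77,BVM22}: projecting the
vertices onto the eigenspace is injective, the image is a two-distance set in
$\R^d$, and one of the two distances corresponds to adjacency. Hence there are
at most $2T(d)$ graphs.

For large $d\equiv0,2\pmod6$, consider the Steiner triple systems on $d+1$
points. Their block graphs are primitive and strongly regular, with an
eigenvalue of multiplicity $d$, see~\cite{BVM22}. The block graph determines
the set of incidence vectors up to congruence. The lower bound now follows
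from~\eqref{eq:sts} and Lemma~\ref{lem:copies}.
\end{proof}

\begin{cor}
For $s\in\{2,4\}$, there are $2^{\Theta(d^s\log d)}$ binary codes of length $d$
with at most $s$ nonzero Hamming distances.
\end{cor}

\begin{proof}
On $\{0,1\}^d$, the Hamming distance equals $\delta$. There are $2^{O(d^s)}$
codes with at most $2r_{s-1}$ words. By Lemma~\ref{lem:size}, the remaining
codes are large $s$-distance sets. By Lemma~\ref{lem:copies}, there are at most
$2^{d(d+1)}N_s(d)=2^{O(d^s\log d)}$ of them. The codes constructed in the proof
of Theorem~\ref{thm:lower} give the lower bound.
\end{proof}

In particular, there are at most $2^{O(v^2\log v)}$ quasi-symmetric designs
without repeated blocks on $v$ points, over all block sizes and intersection
numbers together.

\section{Discussion}
\label{sec:disc}

Theorem~\ref{thm:two} does not follow from a rank condition alone. Let $A$ be
the adjacency matrix of a graph with $\rk(A+2I)\le d$. If $A+2I$ is positive
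semidefinite, then it is the Gram matrix of a set in $\R^d$ with at most two
distances, so there are $2^{O(d^2\log d)}$ such graphs. Without semidefiniteness
there are $2^{\Omega(d^3)}$. Indeed, the line graph of $K_m$ satisfies
$\rk(A+2I)\le m$. Adding $m$ vertices with arbitrary neighborhoods in it keeps
the rank at most $3m$, and produces $2^{m\binom m2}$ labeled graphs on $O(m^2)$
vertices.

For $s=3$ and $s\ge5$, we only obtain
\[
2^{\Omega(d^s\log d)}\le N_s(d)\le2^{O(d^{s+1})}.
\]
When $s$ is odd, $f$ is negative beyond $\alpha_s$, and arithmetic distance
vectors are not good. When $s\ge6$ is even, we cannot exclude that all $e_i$
take integer values at a point of an inner interval on which $f$ is negative.
It is natural to ask whether $N_s(d)=2^{\Theta(d^s\log d)}$ for every $s\ge2$.

Two questions also remain for $s=2$. The first is whether Steiner systems give
the right constant, that is, whether $T(d)=d^{(1/6+o(1))d^2}$. The second is
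whether the logarithmic factor can be removed from the upper bound in
Corollary~\ref{cor:lines}.

\end{document}
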